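\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bPic}{{\mathbf{Pic}}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
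\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Proof}{{\noindent \bf Proof}}
\newcommand{\fin}{\begin{flushright}$\square$\end{flushright}}

\title{The Albanese cokernel over a local field and the conductor of the Picard scheme.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the cokernel of the Albanese map on zero-cycles for every
smooth projective variety with good, or merely normal, reduction over a
local field of any characteristic. It is dual to the first flat cohomology
group of the closure of the Picard variety in the Picard scheme of the
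model, and its order is given by the conductor of this closure.
\end{abstract}

\section{Introduction.}

The problem is best explained by starting from curves.

Let $K$ be a local field, i.e. a finite extension of $\QQ_p$ or of
${\mathbb F}_p((t))$. We denote by $R$ its ring of integers, by $k$ its
residue field, and by $q$ the number of elements of $k$. Let $C$ be a smooth
projective curve over $K$ with Jacobian $J$. A $K$-point of $J$ need not be
the class of a divisor defined over $K$. There is only an exact sequence
$$
0 \lto \Pic^0(C) \lto J(K) \lto \Br(K) .
$$
For $p$-adic $K$, S.~Lichtenbaum proved in~\cite{Li} that the group
$J(K)/\Pic^0(C)$ is Pontryagin dual to the cokernel of
$$
\deg : \Pic(C_{\bar K})^{\Gal(\bar K/K)} \lto \ZZ .
$$

Now let $X$ be a smooth projective variety of any dimension over $K$, with
Picard variety $P$ and Albanese variety $A=P^{\vee}$. Divisors of degree zero
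are replaced by the group $A_0(X)$ of classes of zero-cycles of degree zero.
The problem is to describe the {\it Albanese cokernel}
$$
Q(X) = \Coker \bigl( \alb : A_0(X) \lto A(K) \bigr) .
$$

S.~Saito and R.~Sujatha proved in~\cite{SSu} that $Q(X)$ is finite when $K$ is
$p$-adic. Examples with $Q(X)\ne 0$ are discussed by J.-L.~Colliot-Th\'el\`ene
in~\cite{CT}. For $p$-adic $K$, W.~Kai proposed in~\cite{Kai} that $Q(X)$ is dual
to
\begin{equation} \label{kai}
\Coker \bigl( \Pic(X_{\bar K})^{\Gal(\bar K/K)} \lto
\NS(X_{\bar K})^{\Gal(\bar K/K)} \bigr) .
\end{equation}
He proved this when $X$ has a smooth projective model $\cX$ over $R$
{\it whose Picard scheme is smooth}. His proof rests on the theorem of
S.~Saito and K.~Sato~\cite{SSa} on the Brauer--Manin pairing. Recently
A.~Krishna and S.~Majumder~\cite[th.~1.6]{KM} obtained the same result in
characteristic $p$, under the same hypothesis. They point out that in
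characteristic $p$ there had been no conjectural formula for $Q(X)$, and that
even the finiteness of $Q(X)$ had not been known.

In this article we determine $Q(X)$ for all varieties with good reduction, in
both characteristics and with no hypothesis on the Picard scheme. In fact it
is enough that $X$ has a flat projective model $\cX$ with normal special
fibre. Let $\cP$ be the schematic closure of $P$ in the Picard scheme of $\cX$.
It is a proper flat group scheme whose special fibre may be non-reduced. Its
normalization is an abelian scheme, and the conductor of the normalization is
generated by a power $\pi^{\delta}$ of a uniformizer of $R$. Our main result,
theorem~\ref{main}, says that
$$
\Hom(Q(X),\QQ/\ZZ) \simeq H^1_{\rm fppf}(R,\cP) , \qquad \# Q(X) = q^{\delta} .
$$
In particular, $\#Q(X_L)=(\#Q(X))^{[L:K]}$ for every finite extension $L/K$, and
the Albanese map is surjective exactly when $\cP$ is smooth. Under the
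hypothesis of~\cite{Kai} and~\cite{KM} the group $Q(X)$ is therefore zero. The
whole of $Q(X)$ comes from the nilpotents which this hypothesis excludes.

Our proof does not use the Brauer group of $X$. In section~\ref{cycles} we
attach to a zero-cycle an extension of the Picard scheme of $\cX$ by $\Gm$. In
section~\ref{curve} we embed the numerically trivial part of this Picard
scheme, nilpotents included, into the Jacobian of a curve on $\cX$. Over the
field $K$ this already shows that $Q(X)$ is finite in every characteristic and
for every type of reduction, see theorem~\ref{finite}.

In section~\ref{closure} we study the group scheme $\cP$. We express its
conductor through invariant differential forms, and we count $H^1(R,\cP)$ by
comparing Haar measures, see propositions~\ref{conductor} and~\ref{count}.

In section~\ref{cokernel} we prove that a point of $A(K)=\Ext^1(P,\Gm)$ comes
from a zero-cycle if and only if the corresponding extension can be prolonged
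to $\cP$ (theorem~\ref{image}). From this we deduce the main theorem. Then we
find all local fields over which the Albanese map of every variety with good
reduction is surjective. They are the $p$-adic fields of absolute ramification
index $e<p-1$, see theorem~\ref{ram}. For varieties which have no model with
normal special fibre we prove only the finiteness of $Q(X)$.

The behaviour of the Picard scheme under reduction has been studied for its
own sake. We refer to M.~Raynaud~\cite{Ra3} and, for the relation with
prismatic cohomology, to S.~Li and T.~Liu~\cite{LL}.

\section{Zero-cycles and the Picard scheme.}
\label{cycles}

We keep the notation $K,R,k,q,\pi$. We denote by $v$ the valuation of $K$ with
$v(\pi)=1$, and we put $e=v(p)$, so that $e=\infty$ in characteristic $p$. A
{\it variety} is a smooth projective geometrically connected $K$-scheme of
positive dimension. All group schemes are commutative. Exact sequences,
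cohomology and extensions are taken in the fppf topology.

For a variety $X$ the scheme $P=(\bPic^0_X)_{red}$ is an abelian variety. Its
formation commutes with field extensions, even if $K$ is imperfect,
see~\cite[\S 3]{FGA}. We put $g=\dim P$ and $A=P^{\vee}$. If $\cL$ is a
Poincar\'e bundle on $(X\times P)_{\bar K}$, then over $\bar K$ the Albanese map is
given by
\begin{equation} \label{albdef}
\alb\Bigl(\sum n_i x_i\Bigr) =
\Bigl[\, \bigotimes (\cL|_{x_i\times P})^{\otimes n_i} \Bigr] .
\end{equation}
It is functorial in $X$. For a curve $C$ it is the inclusion
$\Pic^0(C)\subset J(K)$ followed by the autoduality $J\simeq J^{\vee}$. Hence
$Q(C)$ is a subgroup of $\Br(K)=\QQ/\ZZ$ which is killed by the degree of every
closed point of $C$.

\begin{defin}
A {\it model} of a variety $X$ is a flat projective $R$-scheme $\cX$ with
generic fibre $X$ and with normal special fibre $\cX_k$. We say that $X$ has
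{\it normal reduction} if it has a model, and {\it good reduction} if it has a
smooth model.
\end{defin}

By Zariski's connectedness theorem, and since $k$ is perfect, the fibres of a
model are geometrically integral. So $\bPic_{\cX}$ is a separated $R$-scheme, and
the numerically trivial bundles form an open and closed subgroup scheme
$\bPic^{\tau}_{\cX}$ of finite type, see~\cite[8.2, th.~1; 8.4, th.~4]{BLR}.

We collect the known facts about abelian schemes which we will use.

\begin{prop} \label{known}
Let $\cM$ be an abelian scheme over $R$.
\begin{enumerate}
\item \label{k1} We have $\cM(R)=\cM(K)$ and $H^1(R,\cM)=0$. A homomorphism
between the generic fibres of two abelian schemes extends over $R$. An abelian
subvariety of $\cM_K$ is the generic fibre of an abelian scheme.
\item \label{k2} The quotient of $\cM$ by a flat closed subgroup scheme is an
abelian scheme.
\item \label{k3} For every $R$-scheme $T$ we have $\Hom_T(\cM,\Gm)=0$, and passing
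to the underlying line bundle gives $\Ext^1_T(\cM,\Gm)=\cM^{\vee}(T)$. An
extension of a finite flat group scheme by $\Gm$ splits fppf locally.
\item \label{k4} For every abelian variety $M$ over $K$ there is a pairing
$M^{\vee}(K)\times H^1(K,M)\to \QQ/\ZZ$, functorial in $M$, which is a Pontryagin
duality between a compact and a discrete group.
\end{enumerate}
\end{prop}

Statement~\ref{k1} combines Lang's theorem, Hensel's lemma,
\cite[1.2, prop.~8]{BLR} and~\cite[\S 1]{ST}. Statement~\ref{k2} follows
from~\cite[th.~4.C]{An}, and statement~\ref{k3} is
in~\cite[exp.~VII; exp.~VIII, \S 3]{SGA7}. Statement~\ref{k4} is the duality
theorem of Tate and Milne, see~\cite[I.3.4, III.7.8]{Mi}.

The next lemma uses the rigidified Picard functor of Raynaud~\cite[\S 2]{Ra1}.

\begin{lemma} \label{ext}
Let $\cX$ be a model of $X$, and let $z$ be a zero-cycle of degree zero on $X$.
Then there is an extension $\cE_z$ of $\bPic_{\cX}$ by $\Gm$ over $R$ whose
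restriction to $P$ has the class $\alb(z)\in A(K)=\Ext^1_K(P,\Gm)$.
\end{lemma}

\Proof. We may assume that $z=\sum n_ix_i$ is not zero. Let $R_i$ be the ring of
integers of the residue field of $x_i$. It is a finite free $R$-module, and
$x_i$ extends to a morphism $x_i:\Spec R_i\to\cX$. We put $Z=\coprod \Spec R_i$.

Let $\bPic_{\cX,Z}$ be the sheaf associated with the functor of line bundles on
$\cX_T$ together with a trivialization of their pull-back to $Z_T$. A line
bundle on $Z_T$ is trivial locally on $T$, and the global functions on $\cX_T$
come from $T$. So we have an exact sequence
$$
0 \lto (\Res_{Z/R}\Gm)/\Gm \lto \bPic_{\cX,Z} \lto \bPic_{\cX} \lto 0 .
$$
Since $\deg z=0$, the product of norms $\prod N_{R_i/R}^{\,n_i}$ is a character
of the group on the left. We define $\cE_z$ as the push-out along this
character.

The fibre of $\cE_z$ over the class of a bundle $L$ consists of the generators
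of $\bigotimes N_{R_i/R}(x_i^*L)^{\otimes n_i}$. Over $\bar K$ the norm is the
product of the fibres of $L$ at the geometric points, taken with their
multiplicities. So on $P$ we obtain the line bundle of formula~(\ref{albdef}).
\fin

\section{Restriction to a curve.}
\label{curve}

It is classical to study the Picard variety through an ample curve; see for
example~\cite{Ga} for the corresponding map of Albanese varieties. We need a
version over $R$ which takes the scheme structure into account.

\begin{lemma} \label{esz}
Let $V\subset\PP^r$ be a normal connected projective scheme of dimension at
least $2$ over an algebraically closed field. Then there is $m_0$ with the
following property. If $W$ is the section of $V$ by a hypersurface of degree
$m\ge m_0$ not containing $V$, then the kernel of $\bPic^{\tau}_V\to\bPic_W$ is
the trivial group scheme.
\end{lemma}

\Proof. We first repeat the proof of the Enriques--Severi--Zariski lemma in a
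family. We put $\cF^i={\mathcal E}xt^i_{\PP^r}(\cO_V,\Omega^r_{\PP^r})$. The
numerically trivial line bundles $L$ on $V$ form a bounded family. Hence there
is $m_0>0$ such that the sheaves $\cF^i\otimes L^{-1}(m)$ have no higher
cohomology for all $i$, all such $L$ and all $m\ge m_0$. By Serre duality on
$\PP^r$ we then have
$$
H^1(V,L(-m))^* = H^0(V,\cF^{r-1}\otimes L^{-1}(m)) .
$$
This is zero: $V$ has depth at least $2$ at closed points, so $\cF^{r-1}=0$.

Suppose that $L|_W$ is trivial. By this vanishing its trivializing section
lifts to $V$. A numerically trivial bundle with a non-zero section is trivial.
So the kernel has only one point. Its tangent space is the kernel of
$H^1(V,\cO_V)\to H^1(W,\cO_W)$, which is zero since $H^1(V,\cO_V(-m))=0$.
\fin

Over the finite field $k$ we will use the following case of Poonen's Bertini
theorem~\cite[th.~1.2]{Po}. {\it Let $U\subset\PP^r_k$ be a smooth
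equidimensional quasi-projective subscheme, and let a finite set of closed
points outside $U$ be given. Then in every large degree there is a hypersurface
over $k$ which misses these points and meets $U$ transversally.}

\begin{prop} \label{lef}
Let $X$ be a variety of dimension $d$.
\begin{enumerate}
\item \label{l1} There is a smooth geometrically connected curve $C\subset X$,
with Jacobian $J$, such that the restriction map $P\to J$ is a closed immersion.
\item \label{l2} Let $\cX$ be a model of $X$. Then there is a chain of
hypersurface sections $\cX=\cX_d\supset\cX_{d-1}\supset\ldots\supset\cX_1$ such
that each $\cX_i$ is a model of a variety of dimension $i$, and each map
$\bPic^{\tau}_{\cX}\to\bPic^{\tau}_{\cX_i}$ is a monomorphism. The curve $\cX_1$
is smooth over $R$. If $\cX$ is smooth, then so are all the $\cX_i$.
\end{enumerate}
\end{prop}

\Proof. For statement~\ref{l1} we apply Bertini's theorem over the infinite
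field $K$ and lemma~\ref{esz}, $d-1$ times. It remains to recall that a
monomorphism of algebraic groups over a field is a closed immersion.

For statement~\ref{l2} it is enough to construct $\cX_{d-1}$ when $d\ge2$. We
embed $\cX$ in $\PP^r_R$ and put $V=\cX_k$. Let $\Sigma$ consist of the generic
points of the singular locus of $V$ and of the points $x$ with
$$
{\rm depth}\,\cO_{V,x}=2<\dim\cO_{V,x} .
$$
The set $\Sigma$ is finite. Indeed, for $c\ge1$ the locus where the dimension
exceeds the depth by at least $c$ is closed. By condition $(S_2)$ it has
codimension at least $c+2$. So a point of depth $2$ and codimension $c+2$ is a
generic point of this locus.

All points of $\Sigma$ are singular. By Poonen's theorem there is a
hypersurface over $k$, of degree as large as we wish, which contains no point of
$\Sigma$ and is transversal to the smooth locus of $V$. Its intersection with $V$
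satisfies $(R_1)$ and $(S_2)$, so it is normal. It is smooth if $V$ is smooth or
if $d=2$.

The lifts of this hypersurface to $R$ are Zariski dense in the space of
hypersurfaces over $K$. We choose a lift transversal to $X$, and we let
$\cX_{d-1}$ be its intersection with $\cX$. This scheme is flat over $R$, and its
generic fibre is geometrically connected because $d\ge 2$. So it is a model.

We take the degree so large that lemma~\ref{esz} applies to both geometric
fibres. Then the kernel of $\bPic^{\tau}_{\cX}\to\bPic^{\tau}_{\cX_{d-1}}$ has
trivial fibres. In particular it is unramified, so its zero section is an open
immersion. This section is also surjective. Hence the kernel is trivial.
\fin

The first statement already settles the question of finiteness. For $p$-adic
fields the next theorem is due to Saito and Sujatha~\cite{SSu}. In
characteristic $p$ it is proved in~\cite{KM} for smooth models with smooth
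Picard scheme.

\begin{theo} \label{finite}
For every variety $X$ over a local field $K$ the group $Q(X)$ is finite.
\end{theo}

\Proof. Let $C$ be as in proposition~\ref{lef}(\ref{l1}). The dual of the exact
sequence $0\to P\to J\to J/P\to0$ is the exact sequence of abelian varieties
$$
0\lto (J/P)^{\vee}\lto J^{\vee}\lto A\lto 0 .
$$
So $J^{\vee}\to A$ is smooth, and the image of $J^{\vee}(K)$ is an open subgroup of
the compact group $A(K)$. Hence it has finite index. The group $Q(C)$ is finite
by section~\ref{cycles}. Therefore the zero-cycles supported on $C$ already
give a subgroup of finite index in $A(K)$.
\fin

\section{The closure of the Picard variety.}
\label{closure}

In this section we fix a model $\cX$ of $X$ and a smooth curve $\cC=\cX_1$ as in
proposition~\ref{lef}(\ref{l2}). We denote by $\cJ=\bPic^{\tau}_{\cC}$ its
Jacobian, and by $C$ and $J$ the generic fibres.

\subsection{Structure of the closure.}

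\begin{defin}
We denote by $\cP$ the schematic closure of $P$ in $\bPic^{\tau}_{\cX}$.
\end{defin}

It is a flat separated group scheme of finite type over $R$, and it is integral
as a scheme. It does not depend on $\cC$.

\begin{prop} \label{struct}
\begin{enumerate}
\item The map $\cP\to\cJ$ is a closed immersion. Hence there is an exact sequence
\begin{equation} \label{pjb}
0\lto\cP\lto\cJ\lto\cB\lto0 ,
\end{equation}
where $\cB$ is an abelian scheme.
\item There is an abelian scheme $\cN$ with generic fibre $P$. The identity of $P$
extends to a finite homomorphism $j:\cN\to\cP$.
\item There are an integer $n\ge1$, a homomorphism $u:\cJ\to\cN$ and a finite flat
group scheme $G$ which fit into a commutative diagram with exact rows
\begin{equation} \label{diag}
\begin{array}{ccccccccc}
0&\lto&\cN[n]&\lto&\cN&\stackrel{n}{\lto}&\cN&\lto&0\\[2pt]
&&\downarrow{\scriptstyle j_n}&&\downarrow{\scriptstyle j}&&\parallel&&\\[2pt]
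0&\lto&G&\lto&\cP&\stackrel{u}{\lto}&\cN&\lto&0 .
\end{array}
\end{equation}
The map $j_n$ is an isomorphism over $K$.
\end{enumerate}
\end{prop}

\Proof. The map $\cP\to\cJ$ is a monomorphism. So $\cP_k$ is a closed subgroup of
$\cJ_k$, and hence it is proper. A separated scheme of finite type over the
complete ring $R$ with proper special fibre has an open and closed subscheme
which is proper over $R$ and contains this fibre, see~\cite[5.5.1]{EGA3}. Since
$\cP$ is connected, it is proper. A proper monomorphism is a closed immersion.
Now proposition~\ref{known}(\ref{k2}) gives sequence~(\ref{pjb}).

By proposition~\ref{known}(\ref{k1}) the abelian scheme $\cN$ exists, and $P\to J$
extends to $\cN\to\cJ$. Since $\cN$ is flat, this map factors through the closure
$\cP$. We obtain $j$.

By Poincar\'e's reducibility theorem there is a homomorphism $J\to P$ whose
restriction to $P$ is the multiplication by some $n\ge1$. It extends to
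$u:\cJ\to\cN$. We have $u\circ j=n$. Therefore $j$ is finite and $u|_{\cP}$ is
surjective.

A surjective homomorphism onto a smooth group over a field is flat. So
$u|_{\cP}$ is flat by the fibrewise criterion. Its kernel $G$ is proper and flat
with generic fibre $P[n]$, hence finite.
\fin

\subsection{The conductor.}

The map $j$ is finite and birational. Thus $\cN$ is the normalization of $\cP$.

\begin{defin}
The {\it conductor exponent} $\delta=\delta(\cX)$ is the least integer
$\delta\ge0$ such that
$$
\pi^{\delta}\, j_*\cO_{\cN}\subset\cO_{\cP} .
$$
\end{defin}

\begin{lemma} \label{zero}
The following conditions are equivalent: {\rm (a)} $\delta=0$; {\rm (b)} $\cP$ is
smooth over $R$; {\rm (c)} the map $j_k:\cN_k\to\bPic_{\cX_k}$ is a closed
immersion. They hold if $\dim_k H^1(\cX_k,\cO)=g$, and in particular if
$\bPic_{\cX}$ is smooth over $R$.
\end{lemma}

\Proof. Condition (a) says that $j$ is an isomorphism, so it implies (b) and
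(c). Under (b) the scheme $\cP$ is normal, which gives (a). Under (c) the finite
map $j$ is a closed immersion by Nakayama's lemma. It is then an isomorphism,
since $\cP$ is the closure of $P$.

Finally, $\cP_k$ has dimension $g$, and its tangent space at zero lies in
$H^1(\cX_k,\cO)$. This proves the last assertion.
\fin

For an abelian scheme $\cM$ over $R$ we denote by $\theta_{\cM}$ a generator of the
$R$-module of invariant differential forms of top degree. The generic fibre of
sequence~(\ref{pjb}) is an exact sequence of smooth groups. So it defines an
invariant form of top degree
$$
\eta=\theta_{\cJ}/\theta_{\cB}
$$
on $P$. We define $c\in K^*$ by $\theta_{\cN}=c\,\eta$.

\begin{prop} \label{conductor}
The conductor of $j$ is the ideal $c\cdot j_*\cO_{\cN}$. In particular,
$v(c)=\delta$.
\end{prop}

\Proof. The scheme $\cP$ is the preimage of the zero section under the flat map
$\cJ\to\cB$. So it is regularly embedded in $\cJ$, and the determinant of its
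conormal bundle is freely generated by $\theta_{\cB}$. By the adjunction formula
the relative dualizing sheaf of $\cP$ over $R$ is $\cO_{\cP}\cdot\eta$. The
relative dualizing sheaf of $\cN$ is $\cO_{\cN}\cdot\theta_{\cN}$.

Let ${\mathfrak c}={\mathcal H}om(j_*\cO_{\cN},\cO_{\cP})\subset\cO_{\cP}$ be the
conductor. The finite map $j$ is the identity over $K$. So duality for $j$ gives
an equality of sheaves of rational forms
$$
j_*\cO_{\cN}\cdot\theta_{\cN}=
{\mathcal H}om(j_*\cO_{\cN},\cO_{\cP}\cdot\eta)={\mathfrak c}\cdot\eta .
$$
Hence ${\mathfrak c}=c\cdot j_*\cO_{\cN}$. A power $\pi^m$ is a section of
${\mathfrak c}$ if and only if $\pi^m/c\in H^0(\cN,\cO)=R$. Therefore
$v(c)=\delta$.
\fin

\begin{corol} \label{bound}
If $K$ has characteristic zero, then $\delta$ is at most the length of the
torsion submodule of $H^2(\cX,\cO)$.
\end{corol}

\Proof. We write $\omega$ for the cotangent module of a group scheme along the
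zero section. From~(\ref{pjb}) we get $\omega_{\cP}=\omega_{\cJ}/\omega_{\cB}$. We
choose a basis $\alpha_1,\ldots,\alpha_h$ of $\omega_{\cJ}$ such that the elements
$\pi^{t_i}\alpha_i$, $i>g$, form a basis of $\omega_{\cB}$. Then the torsion of
$\omega_{\cP}$ has length $t=\sum t_i$. Up to a unit we have
$\pi^t\eta=j^*(\alpha_1\wedge\ldots\wedge\alpha_g)$, and this form is regular on
$\cN$. So $\delta\le t$.

In characteristic zero the surjection $\omega_{\bPic}\to\omega_{\cP}$ is an
isomorphism over $K$. So $t$ is at most the length $t'$ of the torsion of
$\omega_{\bPic}$. For every $m$ we have
$$
\Hom_R(\omega_{\bPic},R/\pi^m)=H^1(\cX,\cO/\pi^m) .
$$
The module $H^1(\cX,\cO)$ is free of rank $g$. Comparing lengths for large $m$, we
see that $t'$ is the length of the torsion of $H^2(\cX,\cO)$.
\fin

\subsection{Flat cohomology of the closure.}

The size of a cokernel on $R$-points is compared with a defect on Lie algebras
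in~\cite[\S 2]{LLR}. Over a finite residue field such a comparison can be made by
integration.

\begin{prop} \label{count}
The restriction map $H^1(R,\cP)\to H^1(K,P)$ is injective, and its image is
$\Ker(H^1(K,P)\to H^1(K,J))$. The group $H^1(R,\cP)$ has $q^{\delta}$ elements.
\end{prop}

\Proof. Let $I$ be the image of $\cJ(K)$ in $\cB(K)$. We compare the cohomology
sequences of~(\ref{pjb}) over $R$ and over $K$. By
proposition~\ref{known}(\ref{k1}) we obtain
$$
H^1(R,\cP)=\cB(K)/I=\Ker(H^1(K,P)\lto H^1(K,J)) .
$$
It remains to compute the index of $I$.

We normalize the absolute value by $|\pi|=q^{-1}$. For an abelian scheme $\cM$ the
form $\theta_{\cM}$ defines a Haar measure on $\cM(K)=\cM(R)$. Its total mass is
$$
\mu(\cM)=q^{-\dim\cM_k}\,\#\cM(k) ,
$$
see~\cite[th.~2.2.5]{We}. The map $\cJ\to\cN\times\cB$ given by $u$ and by the
projection has kernel $G$, so it is an isogeny. Isogenous abelian varieties over
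$k$ have the same number of points. Therefore
\begin{equation} \label{mass}
\mu(\cJ)=\mu(\cN)\,\mu(\cB) .
\end{equation}

On the other hand, $J\to\cB_K$ is smooth. So $\cJ(K)\to\cB(K)$ is a submersion with
open image $I$, and its fibres over $I$ are translates of $P(K)$. By
proposition~\ref{conductor} we have $|\eta|=q^{\delta}|\theta_{\cN}|$. Fubini's
theorem gives
$$
\mu(\cJ)=\vol(P(K),|\eta|)\cdot\vol(I,|\theta_{\cB}|)
=q^{\delta}\mu(\cN)\cdot\frac{\mu(\cB)}{[\cB(K):I]} .
$$
Together with~(\ref{mass}) this shows that $[\cB(K):I]=q^{\delta}$.
\fin

\section{The Albanese cokernel.}
\label{cokernel}

\subsection{The image of the Albanese map.}

We keep the notation of section~\ref{closure}.

\begin{theo} \label{image}
For a point $a\in A(K)=\Ext^1_K(P,\Gm)$ the following conditions are equivalent.
\begin{enumerate}
\item \label{i1} $a=\alb(z)$ for a zero-cycle $z$ of degree zero on $X$.
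\item \label{i2} $a$ is the generic fibre of an extension of $\cP$ by $\Gm$ over $R$.
\item \label{i3} $a$ lies in the image of $J^{\vee}(K)\to A(K)$.
\item \label{i4} $a=\alb(z)$ for a zero-cycle $z$ of degree zero supported on $C$.
\end{enumerate}
\end{theo}

\Proof. Condition~\ref{i4} trivially implies condition~\ref{i1}. By
lemma~\ref{ext}, condition~\ref{i1} implies condition~\ref{i2}.

The curve $\cC_k$ has points over all large finite extensions of $k$. By Hensel's
lemma $C$ has closed points of coprime degrees. So $Q(C)=0$, and
condition~\ref{i3} implies condition~\ref{i4}.

It remains to deduce condition~\ref{i3} from condition~\ref{i2}. Let $\cE$ be an
extension of $\cP$ by $\Gm$ with generic fibre $a$. We will prolong $\cE$ to $\cJ$.
For an $R$-scheme $T$ let $\cF(T)$ be the set of isomorphism classes of pairs
$(\cE',\varphi)$, where $\cE'$ is an extension of $\cJ_T$ by $\Gm$ and
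$$
\varphi:\cE'|_{\cP_T}\simeq\cE_T
$$
is an isomorphism of extensions. Since $\Hom_T(\cJ,\Gm)=0$, such pairs have no
non-trivial automorphisms. Hence $\cF$ is an fppf sheaf.

The difference of two pairs is an extension of $\cJ_T$ together with a splitting
over $\cP_T$. By~(\ref{pjb}) this is the same as an extension of $\cB_T$. So the
group $\cB^{\vee}(T)$ acts simply transitively on $\cF(T)$ whenever this set is not
empty.

We claim that $\cF$ has sections locally. By proposition~\ref{known}(\ref{k3}) the
restriction of $\cE$ to the finite flat group $G$ splits over an fppf cover $T$ of
$\Spec R$. By the lower row of~(\ref{diag}), $\cE_T$ is then the pull-back of an
extension of $\cN_T$ along $u|_{\cP}$. But $u$ is defined on the whole of $\cJ$. So
the pull-back along $u:\cJ_T\to\cN_T$ gives an element of $\cF(T)$.

Thus $\cF$ is a torsor under the abelian scheme $\cB^{\vee}$. Since
$H^1(R,\cB^{\vee})=0$, it has an $R$-point $(\cE',\varphi)$. The class of $\cE'$ in
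$\cJ^{\vee}(R)=J^{\vee}(K)$ maps to $a$.
\fin

\subsection{The duality theorem.}

\begin{theo} \label{main}
Let $K$ be a local field of any characteristic. Let $X$ be a variety over $K$
with a flat projective model $\cX$ whose special fibre is normal. Let $\cP$ be the
closure of the Picard variety of $X$ in $\bPic_{\cX}$, and let $\delta$ be its
conductor exponent. Then the Tate pairing $A(K)\times H^1(K,P)\to\QQ/\ZZ$ induces
a perfect pairing of finite groups
$$
Q(X)\times H^1(R,\cP)\lto\QQ/\ZZ .
$$
Both groups have order $q^{\delta}$.
\end{theo}

\Proof. By theorem~\ref{image} we have $Q(X)=\Coker(J^{\vee}(K)\to P^{\vee}(K))$. By
proposition~\ref{known}(\ref{k4}) the dual of this group is
$\Ker(H^1(K,P)\to H^1(K,J))$. By proposition~\ref{count} this kernel is
$H^1(R,\cP)$, and it has order $q^{\delta}$.
\fin

In particular, $\delta$ does not depend on the choice of the model.

\begin{corol} \label{cons}
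Let $X$ and $\cX$ be as in theorem~\ref{main}.
\begin{enumerate}
\item The Albanese map of $X$ is surjective if and only if the reduction $\cN_k$ of
the Picard variety embeds, by means of $j_k$, into the Picard scheme of $\cX_k$.
\item For every finite extension $L/K$ we have $\#Q(X_L)=(\#Q(X))^{[L:K]}$. So the
Albanese map is surjective either over all finite extensions of $K$ or over none.
\item If $K$ has characteristic zero, then $\#Q(X)$ divides the order of the torsion
subgroup of $H^2(\cX,\cO)$.
\end{enumerate}
\end{corol}

\Proof. The first statement follows from lemma~\ref{zero}, and the third from
corollary~\ref{bound}.

Let $R_L$ be the ring of integers of $L$. Then $\cX\otimes_RR_L$ is a model of $X_L$.
Schematic closure commutes with flat base change. So sequence~(\ref{pjb}) and the
scheme $\cN$ commute with this base change, and the constant $c$ stays the same.
Therefore
$$
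\#Q(X_L)=\#(R_L/cR_L)=\bigl(\#(R/cR)\bigr)^{[L:K]} .
$$
\fin

\subsection{Dependence on the ramification.}

We now produce smooth models with $\delta>0$. The construction goes back to Igusa,
Serre~\cite{Se} and Raynaud~\cite[\S 4.2]{Ra3}. The idea of translating by a torsion
point which reduces to zero is taken from~\cite[\S 2.1]{BMS}; compare
also~\cite[\S 7.5]{BLR} and~\cite{LL}. What we need is the value of the conductor.

\begin{lemma} \label{serre}
There is a smooth complete intersection $\cY$ of relative dimension $3$ over $R$ with
a free action of $\Gamma=\ZZ/p$. We have $\bPic^{\tau}_{\cY}=0$.
\end{lemma}

\Proof. Let $\Gamma$ act on $\PP=\PP^{4p-1}_R$ through four copies of the regular
representation. The fixed locus $F$ in $\PP_k$ has dimension $3$. The quotient
$\PP/\Gamma$ is projective over $R$. It is smooth at the points of the special fibre
which lie outside the image of $F$.

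By Poonen's theorem we can choose successively $4p-4$ hypersurface sections of the
special fibre of $\PP/\Gamma$ with two properties. Each is transversal outside the
image of $F$, and each lowers the dimension of what remains of this image. Since
$4p-4\ge4$, their intersection misses the image of $F$. We lift the equations to $R$
and take for $\cY$ the preimage of their intersection in $\PP$. By properness $\cY$ is
smooth over $R$ and has no fixed points.

The geometric fibres of $\cY$ have $H^1(\cO)=0$, and their Picard group is $\ZZ$
by~\cite[exp.~XII, cor.~3.7]{SGA2}. So $\bPic^{\tau}_{\cY}$ has trivial fibres, and
hence it is trivial.
\fin

\begin{prop} \label{example}
Let $\lambda\in\pi R$ be a non-zero element such that $\lambda^{p-1}$ divides $p$. Then
there is a variety with a smooth model $\cX$ such that
$\delta(\cX)=(p-1)\,v(\lambda)$.
\end{prop}

\Proof. In $K[t]/(t^p-1)$ we consider the element $x=(t-1)/\lambda$. It is a root of
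the monic polynomial $((1+\lambda x)^p-1)/\lambda^p$, whose coefficients lie in $R$ by
the assumption on $\lambda$. So $R[x]$ has the basis $1,x,\ldots,x^{p-1}$. It is a Hopf
algebra with comultiplication $x\mapsto x\otimes1+1\otimes x+\lambda\, x\otimes x$. We
obtain a finite flat group scheme $G_{\lambda}$ and a homomorphism
$$
\rho:G_{\lambda}\lto\mu_p
$$
which is an isomorphism over $K$. By construction,
\begin{equation} \label{quot}
\cO(G_{\lambda})/\cO(\mu_p)\simeq\bigoplus_{i=1}^{p-1}R/\lambda^i .
\end{equation}

Let $\Gamma\to H$ be the Cartier dual of $\rho$. By a theorem of
Raynaud~\cite[th.~3.1.1]{BBM}, $H$ is a closed subgroup of a projective abelian scheme
$\cM$ over $R$. So $\Gamma$ acts on $\cM$ by translations. We take $\cY$ from
lemma~\ref{serre} and put
$$
\cX=(\cM\times\cY)/\Gamma , \qquad \cA=\cM/H .
$$
The diagonal action is free, so $\cX$ is smooth and projective. The first projection
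induces a morphism $\cX\to\cA$.

Since $\bPic^{\tau}_{\cY}=0$, we have $\bPic^{\tau}_{\cM\times\cY}=\cM^{\vee}$. The
kernel of the pull-back from $\cX$ to $\cM\times\cY$ is the group $\mu_p$ of characters
of $\Gamma$. So we get a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
0&\lto&G_{\lambda}&\lto&\cA^{\vee}&\lto&\cM^{\vee}&\lto&0\\[2pt]
&&\downarrow{\scriptstyle\rho}&&\downarrow&&\parallel&&\\[2pt]
0&\lto&\mu_p&\lto&\bPic^{\tau}_{\cX}&\lto&\cM^{\vee}&\lto&0 .
\end{array}
$$
The left arrow is $\rho$ because the pull-back to $\cX$ of the $H$-torsor $\cM\to\cA$ is
induced by the $\Gamma$-torsor $\cM\times\cY\to\cX$. The lower row is exact on the right
because the upper one is.

It follows that $\bPic^{\tau}_{\cX}$ is flat, and that the middle arrow is an
isomorphism over $K$. Hence $\cP=\bPic^{\tau}_{\cX}$, $\cN=\cA^{\vee}$, and the middle
arrow is $j$. After the faithfully flat base change $\cA^{\vee}\to\cM^{\vee}$ the map $j$
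becomes $\rho\times{\rm id}$. By~(\ref{quot}) the annihilator of
$j_*\cO_{\cN}/\cO_{\cP}$ in $R$ is therefore $\lambda^{p-1}R$.
\fin

We recall two results on finite flat group schemes of $p$-power order when $K$ is
$p$-adic. Let $f$ be a homomorphism of such group schemes over $R$ which is an
isomorphism over $K$.
\begin{itemize}
\item If $e<p-1$, then $f$ is an isomorphism (Raynaud~\cite[th.~3.3.3, cor.~3.3.6]{Ra2}).
\item There is an integer $s$, depending only on $R$, such that $p^sf_K^{-1}$ extends to
a homomorphism over $R$ (Bondarko~\cite{Bo}; see also~\cite[th.~1]{VZ}).
\end{itemize}

\begin{theo} \label{ram}
Let $K$ be a local field.
\begin{enumerate}
\item If $e<p-1$, then the Albanese map of every variety over $K$ with normal reduction
is surjective.
\item If $e\ge p-1$, in particular if $K$ has characteristic $p$, then there are surfaces
$X$ over $K$ with good reduction and with arbitrarily large $Q(X)$.
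\item If $K$ is $p$-adic, then a single power of $p$ kills $Q(X)$ for all varieties $X$
over $K$ with normal reduction.
\end{enumerate}
\end{theo}

\Proof. We use diagram~(\ref{diag}). The prime-to-$p$ parts of $\cN[n]$ and $G$ are
\'etale, so $j_n$ is an isomorphism on them.

If $e<p-1$, then $j_n$ is an isomorphism by Raynaud's theorem. Hence so is $j$, and
$\delta=0$. This gives the first statement.

For any $p$-adic $K$ there is $j':G\to\cN[n]$ with $j_n\circ j'=p^s$. Since
$H^1(R,\cN)=0$, the map $H^1(R,G)\to H^1(R,\cP)$ is surjective. Its product with $p^s$
factors through $H^1(R,\cN)=0$. So $p^s$ kills $H^1(R,\cP)$, and by theorem~\ref{main} it
kills $Q(X)$. This gives the third statement.

Now let $e\ge p-1$. We apply proposition~\ref{example} with $\lambda=\pi$ and get a
variety $X'$ with good reduction and $\#Q(X')=q^{p-1}$. Let $X$ be the product of $m$
copies of $X'$, with its smooth model $\cX$. The group $Q(X)$ maps onto $Q(X')^m$.

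Let $\cX_2\subset\cX$ be the smooth relative surface from proposition~\ref{lef}. By the
weak Lefschetz theorem the generic fibres of $\cX_2$ and $\cX$ have the same first Betti
number. So their Picard varieties have the same dimension. The closed immersion
$\cP\to\bPic^{\tau}_{\cX_2}$ therefore identifies $\cP$ with the closure of the Picard
variety of the surface. Hence $\delta(\cX_2)=\delta(\cX)$, and the Albanese cokernel of
the surface has at least $q^{m(p-1)}$ elements.
\fin

\begin{rem}
Let us compare theorem~\ref{main} with group~(\ref{kai}), for $p$-adic $K$ and smooth
$\cX$. Group~(\ref{kai}) is the subgroup of $H^1(K,P)$ formed by the classes of the
geometrically connected components of $\bPic_X$. Such a component contains a line bundle
defined over a finite extension $L$, and this bundle extends to the regular scheme
$\cX\otimes_RR_L$. So the closure of the component is a $\cP$-torsor, and
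group~(\ref{kai}) lies in $H^1(R,\cP)$.

Hence Kai's formula holds whenever $\delta=0$. In particular it holds for all varieties
with good reduction when $e<p-1$. If $\delta>0$, then group~(\ref{kai}) cannot replace
$H^1(R,\cP)$. Indeed, it vanishes as soon as generators of the N\'eron--Severi group are
represented by line bundles over the ground field, while $Q(X_L)$ grows with $L$ by
corollary~\ref{cons}.
\end{rem}

\begin{rem}
If the special fibre is singular in codimension one, then every ample curve meets its
singular locus. The Jacobian $\cJ$ need no longer be an abelian scheme, and the proof of
theorem~\ref{image} does not apply. We have no formula for $Q(X)$ in this case. It would
be interesting to find one for semistable reduction, where one expects the component
groups of N\'eron models to contribute as well.
\end{rem}

\end{document}
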